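\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\w}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\less}[1]{\setminus\{#1\}}

\newtheorem*{nnproblem}{The Non-Normality Point Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}

\begin{document}

\title{Stone--\v{C}ech remainders and the normality of their cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A card of a topological space is a subspace obtained by deleting one point. The non-normality point problem asks whether the remainder $X^*=\beta X\setminus X$ of a realcompact space $X$ can have a normal card.

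We prove in ZFC that no card of $X^*$ is normal when $X$ is metrizable and has no isolated points. Fleissner and Yengulalp had obtained this under GCH, with further restrictions on both the space and the deleted point.

In the other direction, if Jensen's principle $\square_\lambda$ holds for a single cardinal $\lambda\geq\cont$, then there are a $\sigma$-compact, locally compact space $X$ without isolated points and a point $p\in X^*$ such that $\beta X\less{p}$ and $X^*\less{p}$ are normal. This gives a negative answer to a question of Logunov in $L$ and in all its set-forcing extensions. A positive answer would imply the Axiom of Determinacy in $L(\mathbb R)$.
\end{abstract}

\maketitle

\section{The non-normality point problem}

In 1972, Rajagopalan \cite{Raj} and Warren \cite{War} showed that under the Continuum Hypothesis, removing any point from $\w^*$, the Stone--\v{C}ech remainder of the integers, leaves a non-normal space. Be\v{s}lagi\'c and van Douwen \cite{BvD} proved the same for all infinite discrete spaces under GCH. For special points of $\w^*$ no extra axiom is needed \cite{BS}. The general question is recorded in \cite[Question~13]{HvM}.

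In the language of topological reconstruction \cite{PS}, the subspaces $Y\less{y}$ are the \emph{cards} of $Y$. Normality can be recovered from the cards as soon as one of them is normal, and Pitz \cite{Pitz} used the Rajagopalan--Warren theorem to show that, under CH, it cannot be recovered in general. It is therefore natural to ask for which remainders this theorem holds outright, and whether it can fail. Some restriction on $X$ is needed, since every compact space is the remainder of a pseudocompact space. The customary one is realcompactness.

\begin{nnproblem}
For which realcompact spaces $X$ and points $p\in X^*$ are the cards $X^*\less{p}$ and $\beta X\less{p}$ non-normal?
\end{nnproblem}

Call a space \emph{crowded} if it has no isolated points. Logunov \cite{Log} and Terasawa \cite{Ter} proved independently, in ZFC, that $\beta X\less{p}$ is non-normal whenever $X$ is crowded and metrizable and $p\in X^*$. For this it is enough to find two disjoint closed subsets of $\beta X\less{p}$ which both accumulate at $p$, because $\beta X\less{p}$ is $C^*$-embedded in $\beta X$. A card of $X^*$ need not be $C^*$-embedded, so this reasoning does not apply to the remainder. (For $X=\w$, the equivalence of the two problems is stated in \cite[Lemma~5.1]{Pitz} but listed as unknown in \cite{HvM}. We do not use it.)

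Cards of the remainder were studied by Fleissner and Yengulalp \cite{FY}. They showed that $X^*\less{p}$ is non-normal for a crowded metrizable $X$ under three additional assumptions: GCH holds, $X$ is locally compact or ``$\kappa^\w$-like'', and $p$ is a regular $z$-ultrafilter. Our first result, Theorem~\ref{thm:metric}, removes all three. In particular, every card of the remainder of $\mathbb R^n$, of the rationals or of Hilbert space is non-normal in ZFC. For separable metrizable spaces we can also allow isolated points. The only points of $X^*$ left undecided are then those with a clopen neighbourhood homeomorphic to $\w^*$.

Logunov \cite{Log} asked whether $\beta X\less{p}$ is non-normal for \emph{every} crowded realcompact space $X$ and every $p\in X^*$, and suggested that it probably is. He has since confirmed this for further classes of spaces \cite{Log2,Log3}. Our second result, Theorem~\ref{thm:normal}, is a counterexample which is $\sigma$-compact and locally compact. It is built from $\square_\lambda$ for an arbitrary $\lambda\geq\cont$. So it is compatible with GCH, and large cardinal strength is needed to rule it out. We do not obtain such an example in ZFC alone, and neither of our results decides the case $X=\w$.

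Section~\ref{sec:facts} collects facts about metrizable spaces. Section~\ref{sec:criterion} gives a criterion for a card to be non-normal, and Section~\ref{sec:metric} applies it to remainders of metrizable spaces. In Section~\ref{sec:trees} we obtain a system of trees from $\square_\lambda$, and in Section~\ref{sec:normal} we turn it into a remainder with a normal card. Section~\ref{sec:questions} lists some questions.

\section{What is needed about $\beta X$ and metrizable spaces}
\label{sec:facts}

All spaces are Tychonoff, and the weight $w(X)$ is understood to be infinite. A bar denotes closure in the ambient compact space, usually $\beta X$, and $\cl_X$ denotes closure in $X$. Local finiteness always refers to indexed families.

Let $X$ be metrizable. A point $p\in X^*$ is \emph{real} if the family of closed sets $Z\subseteq X$ with $p\in\overline Z$ is closed under countable intersections. We use the following standard facts, for which see \cite{Eng,GJ}.

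\begin{enumerate}
\item Disjoint closed subsets of $X$ have disjoint closures in $\beta X$. Consequently, no sequence in $X$ converges to a point of $X^*$.
\item Every closed discrete subset of $X$ expands to a discrete family of open sets. A locally finite union of closed discrete sets is closed discrete. A locally finite family of non-empty sets has at most $w(X)$ members.
\item Some countable union of closed discrete sets is dense in $X$. Hence, if $w(X)>\kappa\geq\w$, then $X$ has a closed discrete subset of size greater than $\kappa$.
\item If $p\in X^*$ is not real, there is a continuous $f\colon\beta X\to[0,1]$ which vanishes at $p$ and is positive on $X$.
\item (Kat\v{e}tov, Shirota; see \cite[Ch.~15]{GJ}.) If $X^*$ has a real point, then some closed discrete subset of $X$ carries a free, countably complete ultrafilter.
\end{enumerate}

The first two lemmas provide room for choosing points.

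\begin{lem}
\label{lem:move}
Let $X$ be crowded and metrizable, let $D\subseteq X$ be dense and let $S\subseteq X$ be closed discrete. Suppose $(x_i)_{i\in I}$ is a locally finite family of points and $x_i\in\cl_X U_i$, where $U_i$ is open. Then there is a locally finite family of pairwise distinct points $x_i'\in(U_i\cap D)\setminus S$.
\end{lem}

\begin{proof}
The $x_i$ form a closed discrete set, and each of its points is listed finitely often. Expand it to a discrete open family $(O_x)$. As $X$ is crowded, the open set $(O_{x_i}\cap U_i)\setminus S$ is non-empty and contains infinitely many points of $D$. Choose $x_i'$ among them, using different points for the finitely many indices that share the same $x_i$.
\end{proof}

\begin{lem}
\label{lem:dense}
Let $X$ be crowded and metrizable and let $p\in X^*$. There are disjoint dense sets $D,D'\subseteq X$ such that $p\notin\overline S$ whenever $S$ is closed discrete in $X$ and contained in $D$ or in $D'$.
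\end{lem}

\begin{proof}
Take a base of non-empty sets which is a countable union of locally finite families. Go through these families, treating each of them three times. At each step use Lemma~\ref{lem:move} to pick a point from every member of the family, avoiding the points picked at earlier steps. This produces three disjoint dense sets. By fact (1), at most one of them contains a closed discrete subset of $X$ with $p$ in its closure.
\end{proof}

A metrizable space need not have a closed discrete subset whose size equals its weight. The next lemma confines this defect to a compact set.

\begin{lem}
\label{lem:weight}
Every metrizable space $F$ has a compact subset $C$ such that, for every non-empty closed $Z\subseteq F$ disjoint from $C$, the space $F$ has a closed discrete subset of size $w(Z)$.
\end{lem}

\begin{proof}
Let $\kappa=w(F)$. If $F$ is compact, take $C=F$. If $F$ has a closed discrete subset of size $\kappa$, take $C=\emptyset$. In the remaining case $\kappa$ is uncountable, and by fact (3) it is the supremum of infinite cardinals $\kappa_0<\kappa_1<\cdots$. By facts (2) and (3),
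\begin{itemize}
\item[$(*)$] there is no locally finite sequence of closed sets $F_k\subseteq F$ with $w(F_k)>\kappa_k$ for all $k$.
\end{itemize}
Let $C$ be the closed set of points all of whose neighbourhoods have weight $\kappa$. An infinite closed discrete subset of $C$ would expand to a discrete family of closed neighbourhoods, contrary to $(*)$. So $C$ is compact.

Let $Z$ be non-empty, closed and disjoint from $C$. It is the union of a locally finite family of non-empty closed sets of weight less than $\kappa$. By $(*)$ these weights are bounded below $\kappa$. The family has fewer than $\kappa$ members, since otherwise picking a point from each would give a closed discrete set of size $\kappa$. Hence $w(Z)<\kappa$, and fact (3) applies.
\end{proof}

\section{A criterion for non-normality}
\label{sec:criterion}

The following lemma isolates a closing-off argument which goes back to Warren \cite{War} and is also used in \cite[Theorem~5.3]{Pitz}. In this form it requires neither a nested neighbourhood base nor the $F$-space property.

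\begin{lem}
\label{lem:criterion}
Let $K$ be compact, let $p\in K$ and let $\theta$ be a regular uncountable cardinal. Suppose that points $a_\alpha$ and $b_{\alpha,\gamma}$ of $K$, for $\alpha<\gamma<\theta$, satisfy the following.
\begin{enumerate}[(i)]
\item Every neighbourhood of $p$ contains $a_\alpha$ and $b_{\alpha,\gamma}$ for all sufficiently large $\alpha$ and all $\gamma>\alpha$.
\item Each $a_\alpha$ lies in the closure of $\{b_{\alpha,\gamma}:\gamma>\alpha\}$.
\item For every $\beta<\theta$, the closures of
\[ A_\beta=\{a_\alpha:\alpha<\beta\}\quad\text{and}\quad B_\beta=\{b_{\alpha,\gamma}:\alpha<\gamma<\beta\} \]
are disjoint and do not contain $p$.
\end{enumerate}
Then $L\less{p}$ is non-normal for every closed $G_\delta$-set $L\subseteq K$ containing $p$.
\end{lem}

\begin{proof}
By (i), all the points with $\alpha$ large enough lie in $L$. After discarding an initial segment of $\theta$ we may assume that $L=K$. For limit ordinals $\delta<\theta$ put
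\[ C_\delta=\bigcap_{\eta<\delta}\overline{\{b_{\alpha,\gamma}:\eta\leq\alpha<\gamma<\delta\}}. \]
Let $A$ be the closure of $\{a_\alpha:\alpha<\theta\}$ and let $C$ be the closure of $\bigcup_\delta C_\delta$.

We first check that $A\cap C\subseteq\{p\}$. Given $x\neq p$, take a closed neighbourhood $N$ of $p$ which omits $x$. Choose $\beta$ such that $N$ contains all $a_\alpha$ and $b_{\alpha,\gamma}$ with $\alpha\geq\beta$. Then $C_\delta\subseteq N$ for $\delta>\beta$, and $C_\delta\subseteq\overline{B_\beta}$ for $\delta\leq\beta$. Thus $A\subseteq\overline{A_\beta}\cup N$ and $C\subseteq\overline{B_\beta}\cup N$, and $x\notin A\cap C$ by (iii).

Now let $O$ be an open set containing $A\less{p}$. By (iii) it contains every $a_\alpha$. Using (ii), choose $\alpha_0<\alpha_1<\cdots$ with $b_{\alpha_n,\alpha_{n+1}}\in O$ for all $n$, and let $\delta=\sup_n\alpha_n<\theta$. A cluster point of the sequence $(b_{\alpha_n,\alpha_{n+1}})_n$ lies in $\overline O\cap C_\delta$, and it differs from $p$ by (iii). So the disjoint closed subsets $A\less{p}$ and $C\less{p}$ of $K\less{p}$ cannot be separated.
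\end{proof}

\section{Non-normality of cards of $X^*$ for metrizable $X$}
\label{sec:metric}

In this section we prove the following two theorems of ZFC.

\begin{thm}
\label{thm:metric}
If $X$ is a crowded metrizable space, then $X^*\less{p}$ is non-normal for every $p\in X^*$.
\end{thm}

\begin{thm}
\label{thm:separable}
Let $X$ be a separable metrizable space and let $p\in X^*$. If $X^*\less{p}$ is normal, then $p$ lies in the closure of a clopen discrete subset of $X$. In particular, $p$ has a clopen neighbourhood in $X^*$ homeomorphic to $\w^*$.
\end{thm}

As in \cite{Log,Ter,FY}, we approach $p$ along locally finite families which are well-ordered modulo an ultrafilter. The additional step is to encode a whole tail of this well-order inside the members of each single family.

Fix a compatible metric $d$ on $X$, with $d(x,\emptyset)=\infty$. Let $\cG$ be the set of locally bounded functions $X\to\w$. Given an ultrafilter $u$ on the set $X$, ``almost all $x$'' means all $x$ in some member of $u$. If $\varphi(x)\in X$ is defined for almost all $x$, then $\lim_u\varphi(x)$ denotes its limit in $\beta X$.

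\begin{lem}
\label{lem:near}
Let $u$ converge to $p\in\beta X$, and let $N$ be a closed neighbourhood of $p$. There is $g\in\cG$ such that $\lim_u\varphi(x)\in N$ whenever $d(x,\varphi(x))\leq2^{-g(x)}$ for almost all $x$.
\end{lem}

\begin{proof}
Choose a closed set $Z\in u$ contained in the interior of $N$. For $x\in Z$ let $g(x)$ be the least $n$ with $2^{-n}<d(x,X\setminus N)$, and let $g$ vanish off $Z$. This function is locally bounded, and for $\varphi$ as in the statement we have $\varphi(x)\in N$ for almost all $x$.
\end{proof}

For each $n$, let $\cU_n$ be a locally finite cover of $X$ by non-empty open sets of diameter at most $2^{-n}$. Its members are the \emph{cells of level} $n$. Cells of different levels are regarded as different. For all $x$ and $n$, fix a cell $U_n(x)$ of level $n$ containing $x$.

\begin{lem}
\label{lem:scale}
Let $u$ converge to a point $p\in X^*$ which is not real. There are a regular uncountable cardinal $\theta$ and functions $g_\alpha\in\cG$ for $\alpha<\theta$, each tending to infinity along $u$, such that with
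\[ U^\alpha(x)=U_{g_\alpha(x)}(x)\quad\text{and}\quad\cV_\alpha=\{U_n(x):x\in X,\ n\leq g_\alpha(x)\} \]
the following hold.
\begin{enumerate}[(a)]
\item If $\alpha\leq\beta$, then $g_\alpha(x)\leq g_\beta(x)$, and hence $U^\alpha(x)\in\cV_\beta$, for almost all $x$. Every $g\in\cG$ is bounded almost everywhere by some $g_\alpha$.
\item Each $\cV_\beta$ is locally finite. If $\gamma$ is sufficiently large, depending on $\beta$, then $U^\gamma(x)\notin\cV_\beta$ for almost all $x$.
\item Let $N$ be a closed neighbourhood of $p$. If $\alpha$ is sufficiently large, then $\lim_u\varphi(x)\in N$ whenever $\varphi(x)\in U^\alpha(x)$ for almost all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ as in fact (4) and let $g_0=\lfloor1/f\rfloor$ on $X$. This function is locally bounded and tends to infinity along $u$. Comparison almost everywhere is a total preorder on $\cG$. Any sequence $h_0,h_1,\ldots$ in $\cG$ has the strict upper bound
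\[ x\mapsto1+\max\{h_k(x):k\leq g_0(x)\}, \]
which belongs to $\cG$. So there is an increasing cofinal sequence $(g_\alpha)_{\alpha<\theta}$ beginning with $g_0$, with $\theta$ regular and uncountable. This gives (a), and (c) follows from Lemma~\ref{lem:near}.

For (b), let $y\in X$. Choose $\varepsilon>0$ and $m$ such that $2^{-m}<\varepsilon$ and $g_\beta\leq m$ on the ball $B(y,2\varepsilon)$. If $n>m$ and $U_n(x)$ meets $B(y,\varepsilon)$, then $x\in B(y,2\varepsilon)$, so $n>g_\beta(x)$. Thus the members of $\cV_\beta$ that meet $B(y,\varepsilon)$ have level at most $m$, and $\cV_\beta$ is locally finite.

It follows that the largest level of a member of $\cV_\beta$ containing $x$ is a locally bounded function of $x$. For large $\gamma$, the function $g_\gamma$ exceeds it almost everywhere.
\end{proof}

If $p$ is not real, then by fact (4) it lies in a closed $G_\delta$-set $L$ of $\beta X$ with $L\subseteq X^*$, and $L\less{p}$ is closed in $X^*\less{p}$. For such $p$ it therefore suffices to find points of $\beta X$ satisfying conditions (i)--(iii) of Lemma~\ref{lem:criterion}.

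\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $D$ and $D'$ be as in Lemma~\ref{lem:dense}. We distinguish three cases.

\medskip
\noindent\emph{Case 1: $p$ is not real, and $p\in\overline F$ for some closed, locally compact $F\subseteq X$.}

Choose $u$ converging to $p$ with $F\in u$. Choose the covers $\cU_n$ so that $F\cap\cl_XU$ is compact for every cell $U$, and apply Lemma~\ref{lem:scale}. In each cell $U$ pick a point $y(U)\in U\cap D'$ and a sequence of points $t(U,k)\in U\cap D$ converging to it. Put
\[ a_\alpha=\lim\nolimits_u y(U^\alpha(x))\quad\text{and}\quad b_{\alpha,\gamma}=\lim\nolimits_u t(U^\alpha(x),g_\gamma(x)). \]
Condition (i) holds by (c).

For (ii), let $N$ be a closed neighbourhood of $a_\alpha$. For each cell $U$ choose $h(U)\in\w$ such that, if $y(U)$ lies in the interior of $N$, then $t(U,k)\in N$ for all $k\geq h(U)$. The function $x\mapsto h(U^\alpha(x))$ is locally bounded, because $x\in U^\alpha(x)\in\cV_\alpha$ and $\cV_\alpha$ is locally finite. By (a), we get $b_{\alpha,\gamma}\in N$ for all large $\gamma$.

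For (iii), consider
\begin{align*}
P&=\{y(U):U\in\cV_\beta\},\\
Q&=\{t(U,k):U\in\cV_\beta\text{ and }k\leq g_\beta(x)\text{ for some }x\in U\cap F\}.
\end{align*}
As $g_\beta$ is bounded on compact sets, each $U$ contributes finitely many points. So $P\subseteq D'$ and $Q\subseteq D$ are closed discrete in $X$. Their closures are disjoint and omit $p$. By (a), we have $A_\beta\subseteq\overline P$ and $B_\beta\subseteq\overline Q$.

\medskip
\noindent\emph{Case 2: $p$ is not real, and $p\notin\overline F$ for every closed, locally compact $F\subseteq X$.}

Choose any $u$ converging to $p$ and apply Lemma~\ref{lem:scale}. For each cell $U$, let $C_U$ be the compact set given by Lemma~\ref{lem:weight} for the space $\cl_XU$, and put
\[ F_{U,m}=\{x\in\cl_XU:d(x,C_U)\geq2^{-m}\}. \]
Say that a pair of cells $(U,V)$ has \emph{type} $(n,m)$ if $U$ has level $n$ and $m$ is least such that $V$ meets $F_{U,m}$. If there is no such $m$, the pair has no type.

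At most $w(F_{U,m})$ cells meet $F_{U,m}$. By the choice of $C_U$, we can map these cells injectively into a closed discrete subset of $\cl_XU$. For fixed $(n,m)$, this gives a locally finite family of points indexed by the pairs of type $(n,m)$. List the types in a sequence and apply Lemma~\ref{lem:move} to these families in turn, each time avoiding the points already produced. We obtain points
\[ t(U,V)\in U\cap D, \]
one for each pair that has a type. Different pairs receive different points, and the points of any one type form a closed discrete set.

Let $\beta<\theta$. The set $\bigcup\{C_U:U\in\cV_\beta\}$ is closed and locally compact, so by the case assumption it misses some closed set $Z_\beta\in u$. Put
\[ E_\beta=\{t(U,V):U\in\cV_\beta,\ V\text{ a cell},\ U\cap V\cap Z_\beta\neq\emptyset\}. \]
For each $U\in\cV_\beta$, compactness of $C_U$ gives an $m$ with $U\cap Z_\beta\subseteq F_{U,m}$. So the points contributed by $U$ are all defined and have only finitely many types. They form a closed discrete subset of $X$ contained in $U$. Since $\cV_\beta$ is locally finite, $E_\beta$ is closed discrete. As $E_\beta\subseteq D$, we have $p\notin\overline{E_\beta}$.

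The point $t(U^\alpha(x),U^\gamma(x))$ is defined for all $x\in Z_\alpha$. Put
\[ b_{\alpha,\gamma}=\lim\nolimits_u t(U^\alpha(x),U^\gamma(x)), \]
and by compactness choose
\[ a_\alpha\in\bigcap_{\alpha\leq\eta<\theta}\overline{\{b_{\alpha,\gamma}:\gamma>\eta\}}. \]
Then (ii) holds by construction, and (i) holds by (c).

For (iii), let $Q$ consist of the points $t(U,V)\in E_\beta$ with $V\in\cV_\beta$, and let $P=E_\beta\setminus Q$. The closures of $P$ and $Q$ are disjoint and omit $p$. By (a), we have $B_\beta\subseteq\overline Q$. If $\alpha<\beta$, then (a), (b) and the injectivity of $t$ show that $b_{\alpha,\gamma}\in\overline P$ for all large $\gamma$. Hence $a_\alpha\in\overline P$.

\medskip
\noindent\emph{Case 3: $p$ is real.}

This case arises only if there is a measurable cardinal. Here we argue as for the Tychonoff plank. Let $u$ converge to $p$. For $g\in\cG$, the closed sets $\cl_X\{x:g(x)\geq m\}$ have empty intersection, so one of them does not have $p$ in its closure. Hence $g$ is bounded almost everywhere.

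Pick $y(U)\in U\cap D$ for each cell $U$, and let $a_n=\lim_u y(U_n(x))$. By Lemma~\ref{lem:near}, the sequence $(a_n)$ converges to $p$. By fact (1), there is $n_0$ with $a_n\in X^*$ for all $n\geq n_0$.

The set $S_n=\{y(U):U\in\cU_n\}$ is closed discrete, and its closure contains $a_n$ but not $p$. As $p$ is real, there is a closed $Z\subseteq X$ with $p\in\overline Z$ which misses every $S_n$. Thus
\[ A=\{a_n:n\geq n_0\}\quad\text{and}\quad B=(\overline Z\cap X^*)\less{p} \]
are disjoint closed subsets of $X^*\less{p}$.

Let $O\supseteq A$ be open in $\beta X$. For $n\geq n_0$ choose a closed neighbourhood $N_n\subseteq O$ of $a_n$. The closed set $Y_n=\{x\in X:d(x,N_n\cap X)\leq2^{-n}\}$ belongs to $u$. So $p$ lies in the closure of $Y=Z\cap\bigcap_{n\geq n_0}Y_n$, and it is a real point of $\overline Y=\beta Y$.

By fact (5), some closed discrete $S\subseteq Y$ carries a free, countably complete ultrafilter $v$. By passing to one of two disjoint subsets of $S$ of full size, we may assume that $p\notin\overline S$. The limit $p'$ of $v$ then belongs to $B$.

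For $x\in S$ and $n\geq n_0$, choose $\varphi_n(x)\in N_n\cap X$ within distance $2^{1-n}$ of $x$. Let $c_n=\lim_v\varphi_n(x)$, a point of $N_n\subseteq O$. Every $g\in\cG$ is constant on a member of $v$, so $(c_n)$ converges to $p'$ by Lemma~\ref{lem:near}. For large $n$ we therefore have $c_n\in(O\cap X^*)\less{p}$. The closure of this set contains $p'$, so $A$ and $B$ cannot be separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Let $X'$ be the set of non-isolated points of $X$. If $p\notin\overline{X'}$, then some closed neighbourhood of $p$ meets $X$ in a clopen discrete set, as required. So suppose that $p\in\overline{X'}$. We show that $X^*\less{p}$ is non-normal.

By fact (5), the point $p$ is not real. Choose $u$ converging to $p$ with $X'\in u$, and apply Lemma~\ref{lem:scale}. There are only countably many cells, and by (b) there are $\theta$ different families $\cV_\beta$. Hence $\theta\leq\cont$.

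Every cell that meets $X'$ is infinite. For each such cell $U$, of level $n$ say, choose points $t(U,0),\ldots,t(U,n)\in U$, never using the same point twice. Let $E_\beta$ be the closed discrete set of points chosen for the cells in $\cV_\beta$. The map $t(U,k)\mapsto k$ extends to a continuous map $\ell_\beta\colon\overline{E_\beta}\to\beta\w$. These maps agree where their domains overlap, since the union of two sets $E_\beta$ is again closed discrete. Fix an infinite $I\subseteq\w$ whose closure in $\beta\w$ omits $\ell_\beta(p)$ whenever this value is defined.

The cube $2^\theta$ is separable, so there is a continuous surjection $\overline I\to2^\theta$. For $\gamma<\theta$ let $v_\gamma\in\overline I$ be a preimage of the characteristic function of $\gamma$, and choose $v\in\bigcap_{\eta<\theta}\overline{\{v_\gamma:\gamma>\eta\}}$. Looking at coordinate $\beta$ shows that $v\notin\overline{\{v_\gamma:\gamma<\beta\}}$ for every $\beta<\theta$.

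Let $f_\alpha\colon\beta\w\to\beta X$ be the continuous extension of $k\mapsto\lim_u t(U^\alpha(x),k)$. Put $a_\alpha=f_\alpha(v)$ and $b_{\alpha,\gamma}=f_\alpha(v_\gamma)$. Condition (i) holds by (c), and (ii) holds by continuity. For $\alpha<\beta$, the map $f_\alpha$ takes its values in $\overline{E_\beta}$, and $\ell_\beta\circ f_\alpha$ is the identity. Therefore
\[ A_\beta\subseteq\ell_\beta^{-1}(v)\quad\text{and}\quad B_\beta\subseteq\ell_\beta^{-1}\bigl(\overline{\{v_\gamma:\gamma<\beta\}}\bigr). \]
These two closed sets are disjoint and omit $p$, which gives (iii).
\end{proof}

\section{Trees that agree along an ultrafilter}
\label{sec:trees}

We now prepare the construction of a normal card. For a set $C$ of ordinals, let $\acc(C)$ be the set of its limit points below $\sup C$. The principle $\square_\lambda$ asserts that there are closed unbounded sets $C_\beta\subseteq\beta$ of order type at most $\lambda$, one for each limit ordinal $\beta<\lambda^+$, such that $C_\gamma=C_\beta\cap\gamma$ whenever $\gamma\in\acc(C_\beta)$.

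The system in the next lemma is a relative of the indexed square sequences of \cite{CFM,LH}. An ultrafilter takes the place of the filter of tails, and clause (T3) will ensure that the system determines this ultrafilter.

\begin{lem}
\label{lem:trees}
Assume $\square_\lambda$, where $\lambda\geq\cont$. Let $\theta=\lambda^+$ and $q\in\w^*$. There are stationary sets $S_Q\subseteq\theta$ of ordinals of cofinality $\w_1$, for $Q\in q$, and sets $b_n(\beta)\subseteq\beta$, for $n<\w$ and $\beta<\theta$, with the following properties.
\begin{itemize}
\item[(T1)] If $\alpha\in b_n(\beta)$, then $b_n(\alpha)=b_n(\beta)\cap\alpha$.
\item[(T2)] If $\alpha<\beta$, then $I(\alpha,\beta)=\{n:\alpha\in b_n(\beta)\}$ belongs to $q$.
\item[(T3)] If $\delta\in S_Q$, $n\notin Q$ and $\beta\geq\delta$, then $b_n(\beta)\cap\delta$ is bounded in $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
We begin with a standard adjustment of the square sequence. There is a stationary set $S$ of ordinals of cofinality $\w_1$ on which the order type of $C_\delta$ takes a constant value $\tau$. Remove the first $\tau+1$ elements from every $C_\beta$ of order type greater than $\tau$. The new sequence is still coherent, and $\acc(C_\beta)\cap S=\emptyset$ for all $\beta$. Since $|q|=\cont<\theta$, we can partition $S$ into stationary sets $S_Q$, for $Q\in q$.

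We define the sets $b_n(\beta)$ by recursion on $\beta$, maintaining (T1), (T2) and
\begin{itemize}
\item[(T4)] if $\beta\notin S$ is a limit ordinal, then $\acc(C_\beta)\subseteq b_n(\beta)$ for all $n$.
\end{itemize}
Let $b_n(0)=\emptyset$ and $b_n(\gamma+1)=b_n(\gamma)\cup\{\gamma\}$.

Suppose that $\beta$ is a limit and $\acc(C_\beta)$ is unbounded in $\beta$. If $\gamma<\gamma'$ belong to $\acc(C_\beta)$, then $\gamma\in\acc(C_{\gamma'})$ and $\gamma'\notin S$. By (T4) and (T1), we have $\gamma\in b_n(\gamma')$ and $b_n(\gamma)=b_n(\gamma')\cap\gamma$ for all $n$. Put
\[ b_n(\beta)=\begin{cases}\emptyset&\text{if $\beta\in S_Q$ for some $Q$ with $n\notin Q$},\\ \bigcup\{b_n(\gamma):\gamma\in\acc(C_\beta)\}&\text{otherwise.}\end{cases} \]
Then (T1) and (T4) hold at $\beta$. So does (T2), because the second alternative applies for a set of $n$ that belongs to $q$.

Suppose next that $\beta$ is a limit and $\acc(C_\beta)$ is bounded in $\beta$. Then $\beta$ has cofinality $\w$, so $\beta\notin S$. Choose $\gamma_0<\gamma_1<\cdots$ cofinal in $\beta$, with $\gamma_0=\max\acc(C_\beta)$ if this set is non-empty. Let $k(n)$ be the largest $k\leq n$ such that $\gamma_i\in b_n(\gamma_{i+1})$ for all $i<k$, and put
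\[ b_n(\beta)=b_n(\gamma_{k(n)})\cup\{\gamma_{k(n)}\}. \]
This preserves (T1), and $b_n(\gamma_k)\cup\{\gamma_k\}\subseteq b_n(\beta)$ whenever $k\leq k(n)$. Taking $k=0$ gives (T4). For each $k$, the set $\{n:k(n)\geq k\}$ belongs to $q$, which gives (T2).

Finally we prove (T3) by induction on $\beta\geq\delta$. We have $b_n(\delta)=\emptyset$. For $\beta>\delta$, the construction shows that $b_n(\beta)\cap\delta$ is either bounded in $\delta$ or equal to $b_n(\gamma)\cap\delta$ for some $\gamma$ with $\delta\leq\gamma<\beta$.
\end{proof}

\section{A remainder with a normal card}
\label{sec:normal}

\begin{thm}
\label{thm:normal}
Assume $\square_\lambda$ for some $\lambda\geq\cont$. There are a crowded, zero-dimensional, $\sigma$-compact, locally compact space $X$ of weight $\lambda^+$ and a point $p\in X^*$ such that, of any two disjoint closed subsets of $\beta X\less{p}$, at least one is compact. In particular, $\beta X\less{p}$ and $X^*\less{p}$ are normal.
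\end{thm}

The space $X$ will be a sum of countably many compact spaces, so $\beta X$ maps onto $\beta\w$. Within its fibre, the point $p$ will behave like the point at infinity of van Douwen's normal space in \cite{vD}. Clause (T3) will force every closed set that accumulates at $p$ to do so within this fibre.

Fix $q\in\w^*$, let $\theta=\lambda^+$, and take the system from Lemma~\ref{lem:trees}. For $n<\w$ and $\alpha<\theta$ define
\[ h_n(\alpha)=\{\beta<\theta:\beta=\alpha\text{ or }\alpha\in b_n(\beta)\}\times2^\w. \]
It follows from (T1) that for $\alpha<\beta$,
\begin{equation}
\tag{$\dagger$}
h_n(\beta)\subseteq h_n(\alpha)\ \text{ if }\alpha\in b_n(\beta),\qquad h_n(\beta)\cap h_n(\alpha)=\emptyset\ \text{ otherwise.}
\end{equation}
The \emph{generators at} $\alpha$ are $h_n(\alpha)$ and the sets $\{\alpha\}\times G$, where $G\subseteq2^\w$ is clopen. All of them are subsets of $h_n(\alpha)$. Let $\cB_n$ be the algebra of subsets of $\theta\times2^\w$ generated by all generators at all $\alpha<\theta$. Every non-empty member of $\cB_n$ contains a non-empty generator $\{\alpha\}\times G$, so $\cB_n$ is atomless.

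Let $X$ be the topological sum of the Stone spaces of the algebras $\cB_n$. It is crowded, zero-dimensional, $\sigma$-compact and locally compact, and has weight $\theta$. Being strongly zero-dimensional, it has as its Stone--\v{C}ech compactification the space of ultrafilters on its clopen algebra $\cB=\prod_n\cB_n$.

Each $Y=(Y_n)_n\in\cB$ has a countable \emph{support}: a countable set $W\subseteq\theta$ such that every $Y_n$ is a Boolean combination of generators at ordinals in $W$. Let $H_\alpha=(h_n(\alpha))_n\in\cB$. For $Q\subseteq\w$, let $[Q]\in\cB$ be the element whose $n$th coordinate is $\theta\times2^\w$ for $n\in Q$ and is empty otherwise. By $(\dagger)$,
\begin{equation}
\tag{$\ddagger$}
H_\beta\cap[I(\alpha,\beta)]\subseteq H_\alpha\qquad(\alpha<\beta).
\end{equation}
So by (T2) the non-zero elements $H_\alpha\cap[Q]$, for $\alpha<\theta$ and $Q\in q$, form a base of a filter $p$ on $\cB$.

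\begin{lem}
\label{lem:ultra}
The filter $p$ is a point of $X^*$.
\end{lem}

\begin{proof}
Let $Y\in\cB$ have countable support $W$, and take $\alpha>\sup W$. By $(\dagger)$, every generator of $\cB_n$ at an ordinal in $W$ either contains or misses $h_n(\alpha)$. The same is then true of $Y_n$, and one of the two alternatives holds for all $n$ in some $Q\in q$. So $H_\alpha\cap[Q]$ lies below $Y$ or below its complement, and $p$ is an ultrafilter. As $q$ is free, $p\notin X$.
\end{proof}

\begin{lem}
\label{lem:bounded}
If $r\in\beta X\less{p}$, then $\{\alpha:H_\alpha\in r\}$ is bounded in $\theta$.
\end{lem}

\begin{proof}
Let $r\in\beta X$, and suppose that $T=\{\alpha:H_\alpha\in r\}$ is unbounded. Fix $Q\in q$. Choose $\delta\in S_Q$ such that $T\cap\delta$ is unbounded in $\delta$, and choose $\beta\in T$ above $\delta$. By (T3), and because $\delta$ has uncountable cofinality, there is $\alpha\in T\cap\delta$ which belongs to no $b_n(\beta)$ with $n\notin Q$. Then $H_\alpha\cap H_\beta\subseteq[Q]$ by $(\dagger)$, and so $[Q]\in r$.

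This holds for every $Q\in q$. By $(\ddagger)$, the ultrafilter $r$ then contains every $H_\alpha$. Hence $r=p$.
\end{proof}

Let $Z=\{r\in\beta X:[Q]\in r\text{ for all }Q\in q\}$ be the fibre over $q$. For $r\in Z\less{p}$, let $\rho(r)$ be the least $\beta$ with $H_\beta\notin r$. By $(\ddagger)$, we have $H_\alpha\in r$ if and only if $\alpha<\rho(r)$.

\begin{lem}
\label{lem:fibre}
If $A$ is a closed, non-compact subset of $\beta X\less{p}$, then $\rho$ is unbounded on $A\cap Z$.
\end{lem}

\begin{proof}
Fix $\alpha<\theta$. Since $p\in\overline A$, for every $Q\in q$ there is $r_Q\in A$ with $H_\alpha\cap[Q]\in r_Q$. As $|q|<\theta$, Lemma~\ref{lem:bounded} gives a single $\beta$ such that $H_\beta\notin r_Q$ for all $Q\in q$. The sets
\[ \{r\in A:(H_\alpha\setminus H_\beta)\cap[Q]\in r\}\qquad(Q\in q) \]
are non-empty and directed downwards. They are compact, because $H_\beta\in p$. A point $r$ in their intersection lies in $A\cap Z$ and satisfies $\rho(r)>\alpha$.
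\end{proof}

For $\alpha<\delta<\theta$ write $Z(\alpha,\delta)=\{r\in Z\less{p}:\alpha<\rho(r)<\delta\}$.

\begin{lem}
\label{lem:converge}
Let $\delta<\theta$ have uncountable cofinality, and let $Y\in\cB$. There is $\alpha<\delta$ such that $Y$ belongs either to all points of $Z(\alpha,\delta)$ or to none of them.
\end{lem}

\begin{proof}
Let $W$ be a countable support of $Y$. Choose $\alpha<\delta$ strictly above $W\cap\delta$, and strictly above each of the countably many sets $b_n(\xi)\cap b_n(\delta)$, for $\xi\in W$ and $n<\w$, that are bounded in $\delta$. Put
\[ M_n=\bigcup\{h_n(\eta)\setminus h_n(\beta):\eta,\beta\in b_n(\delta),\ \alpha\leq\eta<\beta\}. \]
We claim that every generator of $\cB_n$ at an ordinal $\xi\in W$ contains or misses $M_n$. There are three possibilities.

If $\xi<\delta$, then $\xi<\alpha$, so the generators $\{\xi\}\times G$ miss $M_n$. By (T1) and $(\dagger)$, the set $h_n(\xi)$ contains $M_n$ when $\xi\in b_n(\delta)$, and misses it otherwise.

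If $\xi\geq\delta$ and $b_n(\xi)\cap b_n(\delta)$ is bounded in $\delta$, then no $\eta\in b_n(\delta)$ with $\eta\geq\alpha$ belongs to $b_n(\xi)$. So $h_n(\xi)$ misses $h_n(\eta)$ for each such $\eta$, and hence it misses $M_n$.

If $\xi\geq\delta$ and $b_n(\xi)\cap b_n(\delta)$ is unbounded in $\delta$, then $b_n(\delta)\subseteq b_n(\xi)$ by (T1). So $h_n(\xi)\subseteq h_n(\beta)$ for all $\beta\in b_n(\delta)$, and again $h_n(\xi)$ misses $M_n$.

This proves the claim, and it follows that $Y_n$ contains or misses $M_n$ for each $n$. Replacing $Y$ by its complement if necessary, we find $Q\in q$ with $M_n\subseteq Y_n$ for all $n\in Q$. Let $r\in Z(\alpha,\delta)$ and $\beta=\rho(r)$. The element
\[ (H_\alpha\setminus H_\beta)\cap[Q\cap I(\alpha,\delta)\cap I(\beta,\delta)] \]
belongs to $r$ and lies below $Y$. Hence $Y\in r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
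Let $A$ and $B$ be closed, non-compact subsets of $\beta X\less{p}$. We show that they intersect. By Lemma~\ref{lem:fibre}, and since $\theta>\w_1$ is regular, there is $\delta<\theta$ of cofinality $\w_1$ such that both $A$ and $B$ meet $Z(\alpha,\delta)$ for every $\alpha<\delta$. By compactness, there is a point
\[ z\in\bigcap_{\alpha<\delta}\overline{A\cap Z(\alpha,\delta)}. \]
No point of $Z(0,\delta)$ contains $H_\delta$, so $H_\delta\notin z$. Thus $z\neq p$, and $z\in A$. By Lemma~\ref{lem:converge}, every clopen neighbourhood of $z$ contains some $Z(\alpha,\delta)$, and therefore meets $B$. So $z\in B$ as well.

In a regular space, a compact set can be separated from any closed set disjoint from it. Hence $\beta X\less{p}$ is normal, and so is its closed subspace $X^*\less{p}$.
\end{proof}

The example comes close to the setting of Theorem~\ref{thm:metric}: the generators $\{\alpha\}\times2^\w$ show that $X$ has a dense open subspace which is a topological sum of Cantor sets. One can also arrange the example to be a product. If $K$ is the one-point compactification of $X$, then $\w\times K$ contains a clopen copy of $X$, so $(\w\times K)^*$ has a normal card too.

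\begin{cor}
Suppose that $\beta X\less{p}$ is non-normal for every crowded realcompact space $X$ and every $p\in X^*$. Then $\square_\lambda$ fails for every $\lambda\geq\cont$. In particular, the universe is neither $L$ nor a set-forcing extension of $L$, and the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:normal}, as $\sigma$-compact spaces are realcompact. Jensen \cite{Jen} proved that $\square_\lambda$ holds in $L$ for all infinite cardinals $\lambda$, and a set forcing preserves $\square_\lambda$ for all sufficiently large $\lambda$. Steel \cite{Steel} proved that if $\square_\lambda$ fails at a singular strong limit cardinal $\lambda$, then the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{proof}

\section{Questions}
\label{sec:questions}

The corollary shows that a positive answer to Logunov's question cannot be proved in ZFC. It leaves open whether a positive answer is consistent relative to large cardinals.

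\begin{quest}
Is there, in ZFC, a realcompact space $X$ with a point $p\in X^*$ such that $\beta X\less{p}$ is normal?
\end{quest}

Our example has points of uncountable character, while the proof of Theorem~\ref{thm:metric} uses the metric throughout.

\begin{quest}
Can the remainder of a crowded, first countable, $\sigma$-compact space have a normal card?
\end{quest}

In the proof of Theorem~\ref{thm:separable}, separability serves mainly to ensure that $\theta\leq\cont$.

\begin{quest}
Let $X$ be any metrizable space, and let $p\in X^*$ lie in the closure of the set of non-isolated points of $X$. Is $X^*\less{p}$ non-normal?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BvD} A. Be\v{s}lagi\'c and E. K. van Douwen, \emph{Spaces of nonuniform ultrafilters in spaces of uniform ultrafilters}, Topology Appl. \textbf{35} (1990), 253--260.

\bibitem{BS} A. B{\l}aszczyk and A. Szyma\'nski, \emph{Some non-normal subspaces of the \v{C}ech--Stone compactification of a discrete space}, Abstracta, 8th Winter School on Abstract Analysis, Prague, 1980, 35--38.

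\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem{vD} E. K. van Douwen, \emph{A basically disconnected normal space $\Phi$ with $|\beta\Phi-\Phi|=1$}, Canad. J. Math. \textbf{31} (1979), 911--914.

\bibitem{Eng} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{FY} W. Fleissner and L. Yengulalp, \emph{Nonnormality points of $\beta X\setminus X$}, Fund. Math. \textbf{214} (2011), 269--283.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of Continuous Functions}, Van Nostrand, Princeton, 1960.

\bibitem{HvM} K. P. Hart and J. van Mill, \emph{Problems on $\beta\mathbb N$}, Topology Appl. \textbf{364} (2025), Article 109092.

\bibitem{Jen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{LH} C. Lambie-Hanson, \emph{Squares and narrow systems}, J. Symb. Log. \textbf{82} (2017), 834--859.

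\bibitem{Log} S. Logunov, \emph{On non-normality points and metrizable crowded spaces}, Comment. Math. Univ. Carolin. \textbf{48} (2007), 523--527.

\bibitem{Log2} S. Logunov, \emph{Non-normality points and nice spaces}, Comment. Math. Univ. Carolin. \textbf{62} (2021), 383--392.

\bibitem{Log3} S. Logunov, \emph{On non-normality points, Tychonoff products and Suslin number}, Comment. Math. Univ. Carolin. \textbf{63} (2022), 131--134.

\bibitem{Pitz} M. F. Pitz, \emph{The space $\w^*$ and the reconstruction of normality}, arXiv:1501.04913.

\bibitem{PS} M. F. Pitz and R. Suabedissen, \emph{A topological variation of the reconstruction conjecture}, arXiv:1311.7625.

\bibitem{Raj} M. Rajagopalan, \emph{$\beta N-N-\{p\}$ is not normal}, J. Indian Math. Soc. \textbf{36} (1972), 173--176.

\bibitem{Steel} J. R. Steel, \emph{PFA implies $\mathrm{AD}^{L(\mathbb R)}$}, J. Symb. Log. \textbf{70} (2005), 1255--1296.

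\bibitem{Ter} J. Terasawa, \emph{$\beta X\setminus\{p\}$ are non-normal for non-discr ete spaces $X$}, Topology Proc. \textbf{31} (2007), 309--317.

\bibitem{War} N. M. Warren, \emph{Properties of Stone--\v{C}ech compactifications of discrete spaces}, Proc. Amer. Math. Soc. \textbf{33} (1972), 599--606.

\end{thebibliography}

\end{document}
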